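\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eee}{\mathrm e}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[From 1 to 6 without localisation]{From $1$ to $6$ without localisation: a short proof for perturbed branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bovier and Hartung determined the law of the maximum and the extremal process of two-speed branching Brownian motion with variances $\s_1^2=1\pm t^{-\alpha}$ and $\s_2^2=1\mp t^{-\alpha}$, for $0<\alpha<\frac12$. We give a short proof of their results. On each half of the time interval we compare the F-KPP equation with the heat equation on a half-line. This reduces both signs, and both the maximum and the Laplace functionals, to one explicit integral. The proof needs no localisation of paths, no second moments and none of Bramson's estimates.
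\end{abstract}

\maketitle

\section{Introduction}

Branching Brownian motion (BBM) is the basic example of a log-correlated process: its correlations are just strong enough to be felt by the extremes. One sees that it sits at a threshold by letting the variance of the particles change with time.

In standard BBM, one particle starts at the origin. Particles move as independent Brownian motions and split at rate one into $k\geq1$ particles with probability $p_k$. We assume that $\sum_k kp_k=2$ and $K\equiv\sum_k k(k-1)p_k<\infty$, and write $x_k(s)$, $k\leq n(s)$, for the positions at time $s$. In \emph{two-speed} BBM with time horizon $t$, the motions have variance $\s_1^2$ per unit time on $[0,t/2]$ and $\s_2^2$ on $[t/2,t]$, where $\s_1^2+\s_2^2=2$. Its positions are denoted by $\tilde x_k(s)$. For fixed variances, the maximum at time $t$ is located, up to terms of order one, at
\begin{itemize}
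\item[(i)] $\sqrt2t-\frac1{2\sqrt2}\ln t$, if $\s_1<\s_2$ \cite{FZ,BH14};
\item[(ii)] $\sqrt2t-\frac3{2\sqrt2}\ln t$, if $\s_1=\s_2$ \cite{Br78,Br83};
\item[(iii)] $\sqrt2\,\frac{\s_1+\s_2}2t-\frac3{2\sqrt2}(\s_1+\s_2)\ln t$, if $\s_1>\s_2$ \cite{FZ,BH14}.
\end{itemize}
As $\s_1$ passes through $1$, the coefficient of $-\frac1{2\sqrt2}\ln t$ thus jumps from $1$ to $3$ to $6$. Kistler and Schmidt \cite{KS} interpolated between $1$ and $3$ in a related model. Bovier and Hartung \cite{BH20} resolved both jumps by taking
\begin{equation}\label{speeds}
\s_1^2=1\pm t^{-\alpha},\qquad \s_2^2=1\mp t^{-\alpha},\qquad 0<\alpha<\tfrac12 .
\end{equation}
The corresponding centrings are
\begin{equation}\label{centring}
m^+_\alpha(t)=\sqrt2\,\frac{\s_1+\s_2}2\,t-\frac{6-6\alpha}{2\sqrt2}\ln t,
\qquad
m^-_\alpha(t)=\sqrt2\,t-\frac{1+4\alpha}{2\sqrt2}\ln t .
\end{equation}
Alban, Bovier, Gros and Hartung \cite{ABGH} later extended their results to a large class of speed functions.

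The proofs in \cite{BH20,ABGH} localise the paths of extremal particles and then use first and second moments, separately for the two signs. They also rest on tail asymptotics for the F-KPP equation that come from Bramson's monograph \cite{Br83}. The purpose of this paper is to prove the results of \cite{BH20} without any of these steps.

To state the results, we need the two martingales
\begin{equation}\label{martingales}
Y(r)\equiv\sum_{k\leq n(r)}\eee^{-\sqrt2X_k(r)},\qquad
Z(r)\equiv\sum_{k\leq n(r)}X_k(r)\,\eee^{-\sqrt2X_k(r)},
\end{equation}
where $X_k(r)\equiv\sqrt2r-x_k(r)$. By Lalley and Sellke \cite{LS} (see \cite{Ky} for general offspring laws),
\begin{equation}\label{LS}
Y(r)\to0\quad\text{and}\quad Z(r)\to Z\in(0,\infty)\qquad\text{a.s., as } r\uparrow\infty .
\end{equation}
We also need the F-KPP equation
\begin{equation}\label{fkpp}
\partial_su=\tfrac12\partial_x^2u+F(u),\qquad F(u)=(1-u)-\sum_{k\geq1}p_k(1-u)^k .
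\end{equation}
Finally, set $\kappa^+\equiv8/\sqrt\pi$ and $\kappa^-\equiv1$.

\begin{theorem}\label{thm.max}
Assume \eqref{speeds}. Then, for all $y\in\R$,
\begin{equation}
\lim_{t\uparrow\infty}\P\Bigl(\max_{k\leq n(t)}\tilde x_k(t)-m_\alpha^\pm(t)\leq y\Bigr)
=\E\Bigl[\exp\bigl(-\kappa^\pm CZ\eee^{-\sqrt2y}\bigr)\Bigr].
\end{equation}
Here
\begin{equation}\label{constant}
C=\lim_{r\uparrow\infty}\sqrt{\frac2\pi}\int_0^\infty u(r,\sqrt2r+z)\,z\,\eee^{\sqrt2z}\,dz\in(0,\infty),
\end{equation}
and $u$ solves \eqref{fkpp} with $u(0,x)=\ind_{x<0}$.
\end{theorem}

\begin{theorem}\label{thm.laplace}
Assume \eqref{speeds}. Let $\phi:\R\to[0,\infty]$ be measurable, not a.e.\ zero, and with support bounded from the left. Then, for all $y\in\R$,
\begin{equation}\label{laplace}
\lim_{t\uparrow\infty}\E\Bigl[\eee^{-\sum_{k\leq n(t)}\phi(\tilde x_k(t)-m_\alpha^\pm(t)-y)}\Bigr]
=\E\Bigl[\exp\bigl(-\kappa^\pm C(\phi)Z\eee^{-\sqrt2y}\bigr)\Bigr].
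\end{equation}
Here $C(\phi)\in(0,\infty)$ is the limit \eqref{constant} for the solution with $u(0,x)=1-\eee^{-\phi(-x)}$.
\end{theorem}

Theorem \ref{thm.max} is the special case $\phi=\infty\cdot\ind_{(0,\infty)}$, so we only have to prove Theorem~\ref{thm.laplace}. For continuous $\phi$ with compact support, \eqref{laplace} says that the extremal process converges to that of standard BBM \cite{ABBS,ABK}, shifted by $\frac1{\sqrt2}\ln\kappa^\pm$.

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{BH20}, with the following corrections to the arXiv version. The constant $\kappa^+$ appears there as $2/\sqrt\pi$, because the integral $\int_0^\infty z^2\eee^{-\sqrt2z}dz=2^{-1/2}$ is evaluated as $2^{-5/2}$ in the proof of their Lemma 3.5. The value $8/\sqrt\pi$ agrees with \cite{ABGH}, whose centring for this model is $m_\alpha^+(t)+\frac1{\sqrt2}\ln(8/\sqrt\pi)+o(1)$. Also, the factor $z$ in \eqref{constant} is missing from the two statements, although it is present in their Proposition 2.1, and the initial condition is printed as $\eee^{-\phi}$ instead of $1-\eee^{-\phi}$.
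\end{remark}

\subsection*{Linearisation}
Put $T=t/2$. In the frame moving at speed $\sqrt2$, and after an exponential tilt, \eqref{fkpp} becomes a heat equation with a killing rate that is small to the right of the origin. We compare it with the heat equation on $(0,\infty)$ with absorption at $0$. Ignoring the killing gives an upper bound, and inserting that bound into the killing rate gives a matching lower bound.

We use this argument twice. On $[T,2T]$ it gives the tail of the solution (Proposition~\ref{prop.tail}). On $[0,T]$ it shows that a product over the particles at time $T$ has expectation close to $\E[\eee^{-\lambda Z}]$, where $\lambda$ is a linear functional of the factors (Proposition~\ref{prop.main}). The sign in \eqref{speeds} matters only when $\lambda$ is computed. Apart from standard facts on Brownian motion, the only inputs are \eqref{LS} and McKean's representation \eqref{mckean}.

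Several ingredients are borrowed. The splitting at time $T$ is that of \cite{BH14,BH20}. Applying the Feynman--Kac formula from a large fixed time on is Bramson's idea \cite{Br83}, see also \cite{ABK}. Comparison with the Dirichlet heat equation is the method of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR,NRR}. The asymptotics in Proposition \ref{prop.tail} are essentially known: see \cite[Proposition 2.1]{BH20}, and Chataignier \cite{Ch} for a corrected statement and a second moment proof for the maximum. Conditioning on a fixed early time to produce $Z$ goes back to \cite{LS}, and Boutaud and Maillard \cite{BM} combine it with a barrier that starts at that time. The closest relatives of Proposition \ref{prop.main} are the results of Madaule \cite{Ma} and Pain \cite{Pa} on near-critical partition functions. What we add is the general criterion of Proposition~\ref{prop.main}, with its elementary proof, and a short direct route to the tail. We do not treat the general speed functions of \cite{ABGH}.

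\subsection*{Outline of the paper}
Section 2 sets up the Feynman--Kac formula and derives the tail behaviour of solutions of \eqref{fkpp}. In Section 3 we show how the derivative martingale arises and reduce Theorem \ref{thm.laplace} to an explicit integral. Sections 4 and 5 evaluate this integral for $\s_1>1$ and $\s_1<1$, respectively. Throughout, $c$ denotes a finite constant that may change from line to line, and $z_+\equiv\max(z,0)$.

\section{Preliminaries on the F-KPP equation}

\subsection{The Feynman--Kac formula}
For measurable $f:\R\to[0,1]$, the solution of \eqref{fkpp} with $u(0,\cdot)=f$ is given by McKean's representation \cite{INW,McK},
\begin{equation}\label{mckean}
u(s,x)=1-\E\Bigl[\prod_{k\leq n(s)}\bigl(1-f(x-x_k(s))\bigr)\Bigr].
\end{equation}
In particular, $u$ is increasing in $f$. We call
\begin{equation}
w(s,z)\equiv\eee^{\sqrt2z}\,u(s,\sqrt2s+z)
\end{equation}
the \emph{tilted solution} with datum $f$. It satisfies $\partial_sw=\frac12\partial_z^2w-Vw$, where $V(s,z)$ is the value of $1-F(u)/u$ at $u=u(s,\sqrt2s+z)$, with $V=0$ if $u=0$. We have $F(0)=0$ and $F'(0)=1$, and $F\geq0$ and $-K\leq F''\leq0$ on $[0,1]$. Therefore
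\begin{equation}\label{basic}
0\leq w(s,z)\leq\eee^{\sqrt2z},\qquad 0\leq V(s,z)\leq\min\bigl(1,K\eee^{-\sqrt2z}w(s,z)\bigr).
\end{equation}

Let $B$ be a Brownian motion started at $z$ under $\P_z$, and let $\tau_b$ be its hitting time of $b$. For $z>b$ and $0\leq r<s$, the Feynman--Kac formula stopped at $\tau=\tau_b\wedge(s-r)$ reads
\begin{equation}\label{FK}
w(s,z)=\E_z\Bigl[w(s-\tau,B_\tau)\exp\Bigl(-\int_0^\tau V(s-v,B_v)\,dv\Bigr)\Bigr].
\end{equation}
Optional stopping is justified by \eqref{basic}.

For $x,z>0$, let
\begin{equation}
q_s(z)\equiv\sqrt{\frac2\pi}\,\frac z{s^{3/2}}\,\eee^{-z^2/2s},\qquad
g_s(x,z)\equiv\frac{\eee^{-(x-z)^2/2s}}{\sqrt{2\pi s}}\bigl(1-\eee^{-2xz/s}\bigr).
\end{equation}
Then $g$ is the transition density of Brownian motion killed at $0$, and $s\mapsto\frac12q_s(z)$ is the density of $\tau_0$ under $\P_z$. We will use the standard facts
\begin{equation}\label{green}
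\frac12\int_0^Tq_s(z)\,ds=\P_z(\tau_0\leq T)\leq\eee^{-z^2/2T},\qquad
\int_0^\infty g_s(x,z)\,ds=2(x\wedge z).
\end{equation}
Since $1-\eee^{-a}\leq a$, we have, for $0<s\leq T$,
\begin{equation}\label{kernel}
g_s(x,z)\leq\sqrt{\frac2\pi}\,\frac{xz}{s^{3/2}}\,\eee^{-(x-z)^2/2s}\leq\Bigl(\frac Ts\Bigr)^{3/2}x\,\eee^{xz/T}q_T(z).
\end{equation}
Finally, $g_s(x,z)=x\,q_s(z)\,\eee^{-x^2/2s}\,\frac{\sinh(xz/s)}{xz/s}$. Hence, for fixed $x>0$ and $r\geq0$,
\begin{equation}\label{ratio}
g_{T-r}(x,z)/q_T(z)\to x,\qquad\text{as }T\uparrow\infty\text{ and }z/T\to0 .
\end{equation}

\subsection{Tail behaviour}
We start with a bound that loses only a logarithmic factor.

\begin{lemma}\label{lem.rough}
There is a universal constant $c$ such that, if $f$ vanishes on $(0,\infty)$, then, for all $s\geq2$ and $z\in\R$,
\begin{equation}
w(s,z)\leq c\,(\ln s)^2s^{-3/2}(1+z_+)\,\eee^{-z_+^2/2s}.
\end{equation}
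\end{lemma}

\begin{proof}
Let $a=2\ln s\geq1$. By \eqref{basic}, $w\leq s^{-3/2}$ on $(-\infty,-a]$ at all times. This settles the case $z\leq-a$. For $z>-a$, apply \eqref{FK} with $b=-a$ and $r=0$, and drop the exponential. By \eqref{green} and \eqref{kernel},
\begin{align*}
w(s,z)&\leq s^{-3/2}\,\P_z(\tau_{-a}\leq s)+\int_{-a}^0g_s(z+a,y+a)\,\eee^{\sqrt2y}\,dy\\
&\leq s^{-3/2}\bigl(1+a(z+a)\bigr)\,\eee^{-z_+^2/2s}.\qedhere
\end{align*}
\end{proof}

The lemma shows that the killing rate on $(0,\infty)$ and the boundary values at $0$ are both integrable in time. This is enough to get sharp asymptotics. We allow a dilation of the datum, since one appears in Section \ref{sec.split}.

\begin{proposition}\label{prop.tail}
Let $f$ vanish on $(0,\infty)$ and not be a.e.\ zero. Then the limit
\begin{equation}
I\equiv\lim_{r\uparrow\infty}I(r),\qquad I(r)\equiv\int_0^\infty y\,w(r,y)\,dy,
\end{equation}
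exists and lies in $(0,\infty)$. Moreover, let $\s(T)\to1$, and let $w_T$ be the tilted solution with datum $x\mapsto f(\s(T)x)$. If $z=z(T)$ satisfies $z/(\ln T)^2\to\infty$ and $z/T\to0$, then
\begin{equation}
\lim_{T\uparrow\infty}w_T(T,z)/q_T(z)=I .
\end{equation}
\end{proposition}

\begin{proof}
Fix $r\geq2$ and let $T\geq2r$. By Lemma \ref{lem.rough} and \eqref{basic}, both $w_T(s,0)$ and the killing rate of $w_T$ on $(0,\infty)$ at time $s\geq2$ are at most $c(\ln s)^2s^{-3/2}$. Put $\delta(r)=c\int_r^\infty(\ln s)^2s^{-3/2}ds$, with $c$ large enough. Then \eqref{FK} with $b=0$ gives
\begin{equation}\label{sandwich}
\eee^{-\delta(r)}H\leq w_T(T,z)\leq H+\frac12\int_r^Tq_{T-s}(z)\,w_T(s,0)\,ds,
\end{equation}
where $H\equiv\int_0^\infty g_{T-r}(y,z)\,w_T(r,y)\,dy$.

Consider the integral in \eqref{sandwich}. For $s\leq T/2$ we have $q_{T-s}(z)\leq2^{3/2}q_T(z)$, so this range contributes at most $\delta(r)q_T(z)$. By \eqref{green}, the range $s>T/2$ contributes at most $c(\ln T)^2T^{-3/2}\eee^{-z^2/2T}$, which is $o(q_T(z))$.

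Next, consider $H$. By \eqref{mckean} and the many-to-one lemma,
\[
\bigl|w_T(r,y)-w(r,y)\bigr|\leq\eee^{\sqrt2y+r}\,\E_{\sqrt2r+y}\bigl|f(\s(T)B_r)-f(B_r)\bigr|.
\]
This tends to zero, because dilations act continuously on $L^1_{\rm loc}$. By \eqref{kernel} and Lemma \ref{lem.rough}, the integrand of $H/q_T(z)$ is at most $c\,y(1+y)\eee^{y-y^2/2r}$ for large $T$. Hence \eqref{ratio} and dominated convergence give $H/q_T(z)\to I(r)<\infty$. Also $I(r)>0$, since keeping a single factor in \eqref{mckean} shows that $u(r,x)\geq\E_x[f(B_r)]>0$.

Let $\underline\ell$ and $\overline\ell$ be the lower and upper limits of $w_T(T,z)/q_T(z)$. We have shown that, for every $r\geq2$,
\[
0<\eee^{-\delta(r)}I(r)\leq\underline\ell\leq\overline\ell\leq I(r)+\delta(r)<\infty .
\]
Letting $r\uparrow\infty$ gives $\limsup_rI(r)\leq\underline\ell\leq\overline\ell\leq\liminf_rI(r)$, so all four quantities coincide.
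\end{proof}

\section{From the tail to the derivative martingale}

Fix $\gamma\in(0,1/2)$ and set
\begin{equation}
J_T\equiv[T^\gamma,T^{1-\gamma}],\qquad J_T^c\equiv(0,\infty)\setminus J_T .
\end{equation}
The next proposition concerns standard BBM only. It is the core of the proof.

\begin{proposition}\label{prop.main}
Let $f_T:\R\to[0,1]$ be measurable, and define a measure on $(0,\infty)$ by $\nu_T(dz)\equiv q_T(z)\,\eee^{\sqrt2z}f_T(z)\,dz$. Assume that, as $T\uparrow\infty$,
\begin{equation}\label{hyp}
\nu_T(J_T)\to\lambda\in[0,\infty)\qquad\text{and}\qquad\nu_T(J_T^c)\to0 .
\end{equation}
Then
\begin{equation}\label{product}
\lim_{T\uparrow\infty}\E\Bigl[\prod_{k\leq n(T)}\bigl(1-f_T(X_k(T))\bigr)\Bigr]=\E\bigl[\eee^{-\lambda Z}\bigr].
\end{equation}
\end{proposition}

\subsection{Control of the killing term}
In this subsection and the next, $w$ is the tilted solution with datum $f_T$. We suppress its dependence on $T$.

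\begin{lemma}\label{lem.linear}
Assume \eqref{hyp}. There is a constant $c$, depending only on $\lambda$ and $K$, such that, for all $x>0$ and $r\geq0$,
\begin{equation}
\limsup_{T\uparrow\infty}\,\bigl|w(T-r,x)-\lambda x\bigr|\leq c .
\end{equation}
\end{lemma}

\begin{proof}
Write $S=T-r$ and
\[
h(s,x)\equiv\int_0^\infty g_s(x,z)\,w(0,z)\,dz=\int_0^\infty\frac{g_s(x,z)}{q_T(z)}\,\nu_T(dz).
\]

\emph{Upper bound.} Since $w(\cdot,0)\leq1$, formula \eqref{FK} with $b=0$, run down to time $0$, gives
\begin{equation}\label{upper}
w(s,x)\leq1+h(s,x),\qquad s,x>0 .
\end{equation}
By \eqref{ratio}, $g_S(x,z)/q_T(z)\to x$ uniformly on $J_T$. By \eqref{kernel}, this ratio is at most $cx\eee^{xz/T}$ for all $z$. So the part of $J_T^c$ below $4T$ contributes $o(1)$ to $h(S,x)$, by \eqref{hyp}. The same holds for $z>4T$, where $f_T\leq1$ and $q_T(z)\leq z\eee^{-2z}$. Thus $h(S,x)\to\lambda x$, and the upper bound follows.

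\emph{Lower bound.} Replacing $f_T$ by $f_T\ind_{J_T}$ decreases $w$ and preserves \eqref{hyp}. We may therefore assume that $f_T$ vanishes outside $J_T$. In \eqref{FK} we discard the paths that hit $0$ and use $\eee^{-a}\geq1-a$. By the Markov property,
\begin{equation}\label{lower}
w(S,x)\geq h(S,x)-\int_0^S\!\!\int_0^\infty g_{S-s}(x,y)\,V(s,y)\,h(s,y)\,dy\,ds .
\end{equation}
For large $T$ we have $z/T\leq1/4$ on $J_T$ and $\nu_T(J_T)\leq\lambda+1$. So \eqref{kernel}, followed by \eqref{basic} and \eqref{upper}, yields, for $s\leq T$ and $y>0$,
\begin{equation}\label{hV}
h(s,y)\leq c\,(T/s)^{3/2}\eee^{y/3},\qquad V(s,y)\leq c\,(T/s)^{3/2}\eee^{-y}.
\end{equation}
Let $L=5\ln T$. Three regions cover the domain of the double integral in \eqref{lower}.

(i) \emph{$s\geq T/2$.} Here $Vh\leq c\,\eee^{-2y/3}$. By \eqref{green}, the contribution is at most $c\int_0^\infty2y\,\eee^{-2y/3}dy$, which does not depend on $x$ or $r$.

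(ii) \emph{$s\leq1/T$, or $s>1/T$ and $y\geq L$.} In the first case $V\leq1$, and in the second $V\leq cT^{-2}$ by \eqref{hV}. Since $\int_0^\infty g_{S-s}(x,y)h(s,y)\,dy=h(S,x)$ for every $s$, the contribution is at most $c\,h(S,x)/T$. This tends to zero.

(iii) \emph{$s\leq T/2$ and $y\leq L$.} For $z\in J_T$ and large $T$ we have $z\geq2y$ and $yz\leq T$. By \eqref{kernel}, $g_s(y,z)\leq2y\,q_s(z-y)$. So \eqref{green} gives
\[
\int_0^Tg_s(y,z)\,ds\leq4y\,\eee^{-(z-y)^2/2T}\leq cy\,\eee^{-z^2/2T}\leq cy\,T^{3/2-\gamma}q_T(z).
\]
Hence $\int_0^Th(s,y)\,ds\leq cy\,T^{3/2-\gamma}$. In this region $g_{S-s}(x,y)\leq cxy\,T^{-3/2}$ and $V\leq1$. The contribution is thus at most $cxL^3T^{-\gamma}$, which tends to zero.

Together with $h(S,x)\to\lambda x$, these three bounds prove the lemma.
\end{proof}

\subsection{Emergence of the derivative martingale}

\begin{proof}[Proof of Proposition \ref{prop.main}]
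Fix $r>0$ and write $X_k=X_k(r)$. By \eqref{mckean} and the branching property at time $r$, the expectation on the left of \eqref{product} equals
\[
\E\Bigl[\prod_{k\leq n(r)}(1-a_k)\Bigr],\qquad\text{where } a_k\equiv\eee^{-\sqrt2X_k}\,w(T-r,X_k)\in[0,1].
\]
Put $b_k\equiv\lambda X_k\eee^{-\sqrt2X_k}$, so that $\sum_kb_k=\lambda Z(r)$. On the event $\{Y(r)<1\}$ all $X_k$ are positive. There $b_k^2\leq c\,\eee^{-\sqrt2X_k}$, and Lemma \ref{lem.linear} gives $\limsup_T|a_k-b_k|\leq c\,\eee^{-\sqrt2X_k}$. So, on this event,
\[
\limsup_{T\uparrow\infty}\Bigl|\prod_{k\leq n(r)}(1-a_k)-\eee^{-\lambda Z(r)}\Bigr|
\leq\limsup_{T\uparrow\infty}\sum_{k\leq n(r)}\bigl(|a_k-b_k|+b_k^2\bigr)\leq c\,Y(r).
\]
By Fatou's lemma, every limit point of the expectation on the left of \eqref{product} differs from $\E[\eee^{-\lambda Z}]$ by at most
\[
\P\bigl(Y(r)\geq1\bigr)+\E\Bigl[\Bigl(c\,Y(r)+\bigl|\eee^{-\lambda Z(r)}-\eee^{-\lambda Z}\bigr|\Bigr)\ind_{Y(r)<1}\Bigr].
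\]
This tends to zero as $r\uparrow\infty$, by \eqref{LS} and bounded convergence.
\end{proof}

\subsection{Splitting at the change of speed}\label{sec.split}
We return to two-speed BBM. Let $m(t)$ be the centring, fix $y\in\R$, and set
\begin{equation}\label{notation}
T=\frac t2,\quad M=m(t)+y,\quad\rho=\frac{\s_1}{\s_2},\quad d=\frac{M-\sqrt2(\s_1+\s_2)T}{\s_2},\quad\zeta=\zeta(z)=\rho z+d .
\end{equation}
A particle with $X_k(T)=z$ has a descendant at $M$ if the standard BBM that it starts at time $T$ has a particle at $\sqrt2T+\zeta$ after a further time $T$. For $z>0$, define the explicit function
\begin{equation}\label{psi}
\psi_t(z)\equiv\sqrt{\frac2\pi}\;\frac{z\,(1+\zeta_+)}{T^3}\,\exp\Bigl(\sqrt2(z-\zeta)-\frac{z^2+\zeta_+^2}{2T}\Bigr).
\end{equation}

\begin{lemma}\label{lem.reduction}
Let $\s_1,\s_2\to1$ and $-c\ln t\leq d\leq o(t)$. Assume that, for some $\kappa>0$ and every $y\in\R$,
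\begin{equation}\label{integral}
\int_0^\infty\psi_t(z)\,dz\to\kappa\,\eee^{-\sqrt2y}\qquad\text{and}\qquad(\ln t)^2\int_{J_T^c}\psi_t(z)\,dz\to0 .
\end{equation}
Then the conclusion of Theorem \ref{thm.laplace} holds with centring $m(t)$ and constant $\kappa$.
\end{lemma}

\begin{proof}
Suppose first that $\phi$ vanishes on $(-\infty,0)$, so that $f(x)\equiv1-\eee^{-\phi(-x)}$ vanishes on $(0,\infty)$. By Proposition \ref{prop.tail}, $C(\phi)=\sqrt{2/\pi}\,I$ exists and is positive. Let $w_T$ be the tilted solution with datum $x\mapsto f(\s_2x)$.

The positions at time $t$ are $\s_1x_k(T)+\s_2x^k_\ell(T)$, where the $x^k$ are independent standard BBMs. Conditioning on the process up to time $T$ and using \eqref{mckean}, we get
\[
\E\Bigl[\eee^{-\sum_{k\leq n(t)}\phi(\tilde x_k(t)-M)}\Bigr]
=\E\Bigl[\prod_{k\leq n(T)}\bigl(1-f_T(X_k(T))\bigr)\Bigr],
\qquad f_T(z)\equiv\eee^{-\sqrt2\zeta}\,w_T(T,\zeta).
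\]
The associated measure $\nu_T$ has density $q_T(z)\,\eee^{\sqrt2(z-\zeta)}w_T(T,\zeta)$. By Lemma \ref{lem.rough}, this density is at most $c(\ln t)^2\psi_t(z)$ for all $z>0$. Uniformly in $z\in J_T$, we have $\zeta/(\ln T)^2\to\infty$ and $\zeta/T\to0$. Proposition \ref{prop.tail} holds for every function with these two properties, so the density equals $(C(\phi)+o(1))\psi_t(z)$ uniformly on $J_T$. Hence \eqref{integral} implies \eqref{hyp} with $\lambda=\kappa C(\phi)\eee^{-\sqrt2y}$, and Proposition \ref{prop.main} gives the claim.

In general, $\phi=\phi_0(\cdot+a)$ for some $a\geq0$ and some $\phi_0$ that vanishes on $(-\infty,0)$. The tilted solutions are related by $w(r,z)=\eee^{\sqrt2a}w_0(r,z-a)$. Since $\int_{-a}^\infty w_0(r,z)\,dz\to0$ by Lemma \ref{lem.rough}, it follows that $C(\phi)=\eee^{\sqrt2a}C(\phi_0)$. The claim for $(\phi,y)$ is thus the claim for $(\phi_0,y-a)$.
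\end{proof}

For both centrings in \eqref{centring} we have $-c\ln t\leq d\leq o(t)$, because $\s_1+\s_2\leq2$ and $\s_1+\s_2\to2$. It remains to verify \eqref{integral}. From now on $\e\equiv t^{-\alpha}$, $\gamma\equiv\alpha/2$, and $t$ is large. Constants may depend on $\alpha$ and $y$.

\section{The main term: the case $\s_1^2=1+t^{-\alpha}$}

Here $\rho\geq1+\e$ and $\rho-1\sim\e$. Moreover, $\s_2d=y-\frac{3-3\alpha}{\sqrt2}\ln t<0$. Since $\e\ln t\to0$,
\begin{equation}
\eee^{-\sqrt2d}\sim t^{3-3\alpha}\,\eee^{-\sqrt2y}=8(\e T)^3\,\eee^{-\sqrt2y}.
\end{equation}
Substituting $z=v/\e$ in \eqref{psi} gives
\begin{equation}
\frac1\e\,\psi_t\Bigl(\frac v\e\Bigr)=\sqrt{\frac2\pi}\;\frac{\eee^{-\sqrt2d}}{(\e T)^3}\;v\,(\e+\e\zeta_+)\,
\exp\Bigl(-\sqrt2\,\frac{\rho-1}\e\,v-\frac{z^2+\zeta_+^2}{2T}\Bigr).
\end{equation}
This is at most $cv(1+v)\eee^{-\sqrt2v}$. For fixed $v>0$ we have $\e\zeta\to v$, and $(z^2+\zeta_+^2)/T\to0$ because $\alpha<1/2$. By dominated convergence,
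\begin{equation}
\int_0^\infty\psi_t(z)\,dz\to8\sqrt{\frac2\pi}\;\eee^{-\sqrt2y}\int_0^\infty v^2\eee^{-\sqrt2v}\,dv=\frac8{\sqrt\pi}\,\eee^{-\sqrt2y}.
\end{equation}
If $z\in J_T^c$, then $v\leq T^{-\alpha/2}$ or $v\geq T^{1/4}/2$. The same dominating function therefore shows that $\int_{J_T^c}\psi_t(z)\,dz=O(T^{-\alpha})$. So \eqref{integral} holds with $\kappa=\kappa^+$, which proves Theorems \ref{thm.max} and \ref{thm.laplace} in the $+$ case.

\section{The main term: the case $\s_1^2=1-t^{-\alpha}$}

Now $2-\s_1-\s_2\sim\e^2/4$ and $\e^2T/\ln t\to\infty$. Hence $d>0$, and $\zeta_+=\zeta$ for all $z>0$. Put $\xi=\sqrt2T-z$ and $\eta=\sqrt2T+\zeta$. The exponent in \eqref{psi} is $t-(\xi^2+\eta^2)/t$. From $\s_1\xi+\s_2\eta=M$ and $\s_1^2+\s_2^2=2$ we get
\[
\xi^2+\eta^2=\frac{M^2}2+\frac2{\s_2^2}\Bigl(\xi-\frac{\s_1M}2\Bigr)^2 .
\]
The exponent therefore equals
\begin{equation}
t-\frac{M^2}{2t}-\frac{(z-z_*)^2}{\s_2^2T},\qquad\text{where } z_*\equiv\sqrt2T-\frac{\s_1M}2 .
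\end{equation}
Note that $\zeta(z_*)=\s_2M/2-\sqrt2T$. Inserting $M=\sqrt2t-\frac{1+4\alpha}{2\sqrt2}\ln t+y$, we find
\begin{equation}
z_*\sim\zeta(z_*)\sim\frac{\e T}{\sqrt2},\qquad
\eee^{t-M^2/2t}\sim t^{1/2+2\alpha}\,\eee^{-\sqrt2y}=\frac{\sqrt{2T}}{\e^2}\,\eee^{-\sqrt2y}.
\end{equation}
For $z=z_*+v\sqrt T>0$,
\begin{equation}
\sqrt T\,\psi_t(z)=\sqrt{\frac2\pi}\;\frac z{\e T}\;\frac{1+\zeta}{\e T}\;\frac{\e^2\eee^{t-M^2/2t}}{\sqrt T}\;\eee^{-v^2/\s_2^2}.
\end{equation}
Since $\sqrt T=o(\e T)$, this is at most $c(1+v^2)\eee^{-v^2/2}$, and for fixed $v\in\R$ it converges to $\pi^{-1/2}\eee^{-\sqrt2y}\eee^{-v^2}$. By dominated convergence,
\begin{equation}
\int_0^\infty\psi_t(z)\,dz\to\eee^{-\sqrt2y}.
\end{equation}
Finally, $J_T$ contains $[z_*/2,2z_*]$, so $|v|\geq\e\sqrt T/4$ on $J_T^c$. Thus $\int_{J_T^c}\psi_t(z)\,dz$ decays faster than any power of $t$. So \eqref{integral} holds with $\kappa=\kappa^-$, and the proof of Theorems \ref{thm.max} and \ref{thm.laplace} is complete.

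\begin{remark}
Lemma \ref{lem.reduction} also covers $\alpha\geq1/2$. Suppose that $\sqrt t\,(\s_1^2-1)\to\theta\in\R$, and take $m(t)=\sqrt2(\s_1+\s_2)T-\frac3{2\sqrt2}\ln t$ and $\gamma=1/4$. Then $\eee^{-\sqrt2d}\sim(2T)^{3/2}\eee^{-\sqrt2y}$ and $(\rho-1)\sqrt{2T}\to\theta$. So $\sqrt T\,\psi_t(v\sqrt T)$ is at most $cv(1+v)\eee^{cv-v^2/2}$ and converges to $\frac4{\sqrt\pi}\eee^{-\sqrt2y}v^2\eee^{-\theta v-v^2}$. Hence \eqref{integral} holds with
\[
\kappa(\theta)=\frac4{\sqrt\pi}\int_0^\infty v^2\eee^{-\theta v-v^2}\,dv .
\]
As $\kappa(0)=1$, the choice $\s_1=\s_2=1$ recovers the limit law of Bramson and of Lalley and Sellke for standard BBM, with the same constant $C$.
\end{remark}

\end{document}
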